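\documentclass[leqno]{amsart}
\usepackage{amsfonts,amsmath,mathrsfs}
\usepackage[colorlinks=false]{hyperref}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem*{notn}{Notation}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\SG}{\mathscr T}
\newcommand{\GN}{\mathscr A}
\newcommand{\Dom}{\mathbb D}
\newcommand{\BX}{\mathbb X^x}

\begin{document}
\title[Brownian-Time Processes and Stein's Identity]{Brownian-Time Processes:
The PDE Connection from Scaling and Stein's Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Allouba and Zheng that links
Brownian-time processes to fourth order parabolic PDEs. Brownian scaling gives
the time derivative of the solution $u$. Stein's identity writes $\GN u$, where
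$\GN$ is the outer generator, as an average of increments of the semigroup, and
$\GN$ can be applied to this average directly. The PDE is the difference of the
two resulting formulas. The argument uses no heat equation, transform, or weak
convergence, and it applies to every initial function in the domain of $\GN$.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Consider a time-homogeneous Markov process $X^x$ in $\Rd$, with continuous paths
and $X^x(0)=x$, together with an independent standard real Brownian motion $B$.
Give each excursion interval of $|B|$ a label $j\in\N$, and take independent
copies $X^{x,1},X^{x,2},\dots$ of $X^x$, independent of the pair formed by $B$
and the labels. Set $\BX(t)=X^{x,j}(|B(t)|)$ on intervals labelled $j$, and
$\BX(t)=x$ when $B(t)=0$. Three labellings produce the processes of Allouba and
Zheng \cite{AZ}:
\begin{enumerate}
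\renewcommand{\labelenumi}{(\alph{enumi})}
\item All labels equal $1$. This is the Brownian-time process (BTP).
\item The labels are drawn at random from $\{1,\dots,k\}$. This is the
excursion-based process $k$EBTP. Burdzy's iterated Brownian motion \cite{Bu} is
an example with $k=2$.
\item The labels are all different; for instance, each interval receives the
index of the first rational it contains, in a fixed enumeration. This is the
EBTP.
\end{enumerate}

The main theorem of \cite{AZ}, their Theorem 0.1, attaches one PDE to all of
these processes. Its original proof uses the heat equation for the density of
$B(t)$, integrates by parts twice, and moves the square of the generator across
an integral. Case (c) is then reached through tightness and Skorohod's
representation. Allouba \cite{A} later noted that the interchange requires an
extra hypothesis, which he verified for a Brownian outer process by a heat kernel
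estimate. Other approaches use distributions (\cite{D}, for Brownian motion and
smooth data), Fourier--Laplace transforms (\cite{BMN}, for L\'evy processes), or
fractional Cauchy problems in Banach spaces \cite{KL}.

The simplest complete proof we know, and the closest to ours, is that of
Thieullen and Vigot \cite[Sections 3.1--3.2]{TV}, who treat case (a) for all
initial functions in the domain of the strong generator. They keep the heat
equation and replace the interchange by a separate regularization lemma. That
lemma says that integrating the semigroup against a differentiable kernel
produces an element of the domain, on which the generator acts by
differentiating the kernel, up to a sign and a boundary term. It is then
iterated to reach the second derivative of the Gaussian density. Our proof needs
neither this lemma nor the heat equation.

Write $\SG_sf(x)=\E f(X^x(s))$ for bounded Borel $f$. We say that
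$f\in\Dom(\GN)$, with $\GN f=g$, if $h^{-1}(\SG_hf-f)\to g$ \emph{boundedly} as
$h\searrow0$, that is, pointwise and with a uniform bound. The other customary
definitions of the generator are covered in Remark~\ref{strength}. In Section 1
we prove

\begin{thm}\label{main}
Suppose that $f\in\Dom(\GN)$, and put $u(t,x)=\E f(\BX(t))$, where $\BX$ is any
of the processes {\rm(a)}, {\rm(b)}, {\rm(c)}. Then, for $t>0$, both
$u(t,\cdot)$ and $\GN u(t,\cdot)$ belong to $\Dom(\GN)$, the function $u$ is
differentiable in $t$, and
\begin{equation}\label{pde}
\begin{cases}
\dfrac{\partial}{\partial t}u(t,x)=\dfrac{\GN f(x)}{\sqrt{2\pi t}}
+\dfrac12\GN^2u(t,x);& t>0,\ x\in\Rd,\\[2mm]
u(0,x)=f(x);& x\in\Rd,
\end{cases}
\end{equation}
the initial value being attained uniformly in $x$. If $X^x$ is a Brownian
motion, this applies to every bounded $f\in C^2(\Rd)$ with bounded second
derivatives. For such $f$, both $u(t,\cdot)$ and $\Delta u(t,\cdot)$ are of class
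$C^2$ when $t>0$, and, with the classical Laplacian,
\begin{equation}\label{bmpde}
\begin{cases}
\dfrac{\partial}{\partial t}u(t,x)=\dfrac{\Delta f(x)}{\sqrt{8\pi t}}
+\dfrac18\Delta^2u(t,x);& t>0,\ x\in\Rd,\\[2mm]
u(0,x)=f(x);& x\in\Rd.
\end{cases}
\end{equation}
\end{thm}

\begin{rem}
With $\tau=|B(t)|$, the proof consists of the two first order identities
\[
2t\,\frac{\partial u}{\partial t}=\E[\tau\,\SG_\tau\GN f],
\qquad
t\,\GN u=\E[\tau(\SG_\tau f-f)].
\]
No generator appears on the right of the second one. So we may apply $\GN$ to it
and subtract the result from the first, which gives \eqref{pde}.

The tools are classical. The first identity comes from the scaled form of the
subordination formula (see \cite[Section 2]{BMN}). The second is Stein's identity
for the half-normal law (see \cite{Do}), which we derive by Stein's Fubini
argument \cite[Lemma 1]{S}; it can also be read off from the lemma of \cite{TV}.
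What we add is the observation that these two identities suffice.
\end{rem}

\begin{rem}\label{strength}
Theorem~\ref{main} contains \cite[Theorem 0.1]{AZ}, where the derivatives
$D_{ij}f$ are assumed throughout to be bounded and H\"older continuous. If $f$ is
in the domain of the strong generator, the limits in \eqref{quot} and
\eqref{comm} below are uniform in $x$, so \eqref{pde} holds for that generator.
Dynkin's weak generator asks in addition that $\SG_h\GN f\to\GN f$ pointwise, and
this property passes to the averages in \eqref{comm} by dominated convergence.
H\"older continuity is not needed for either PDE. The Appendix records the extra
regularity it gives.
\end{rem}

\begin{rem}
The function $\GN^2\SG_sf$, which is integrated in \cite{AZ}, need not exist
under the hypotheses made there. Let $X^x$ be the flow of $\dot x=b(x)$ on the
line, with $b(x)=1+\min(|x|^{1/2},1)$, and let $f=\sin$. Then
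$\GN\SG_sf(x)=(b\cos)(X^x(s))$, whose right derivative in $s$ is infinite when
$X^x(s)=0$. Theorem~\ref{main} applies nonetheless.
\end{rem}

\begin{notn}
We often omit the variable $x$. Thus $\E[\tau\SG_\tau f]$ is the function
$x\mapsto\E[\tau\,(\SG_\tau f)(x)]$, in which only $\tau$ is random. Path
continuity makes $(s,x)\mapsto\SG_sf(x)$ jointly measurable for bounded Borel
$f$. We write $C_b^2$ for the functions whose derivatives of orders $0$, $1$, and
$2$ are bounded and continuous.
\end{notn}

\section{Proof of Theorem~\ref{main}}

Fix $t>0$, and put $\tau=|B(t)|$ and $g=\GN f$. Almost surely $t$ lies in an
excursion interval; call its label $J$. Conditioning on $B$ and the labels
freezes $J$ and $\tau$ and leaves the law of each copy of $X^x$ unchanged. Hence,
in all three cases,
\begin{equation}\label{rep}
u(t,x)=\E f(X^{x,J}(\tau))=\E[\SG_\tau f(x)].
\end{equation}

By the semigroup property and the definition of $\GN$,
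\begin{equation}\label{quot}
\frac{\SG_{s+h}f-\SG_sf}{h}=\SG_s\,\frac{\SG_hf-f}{h}\longrightarrow\SG_sg
\qquad(h\searrow0),
\end{equation}
with a bound independent of $s$, $h$, and $x$. So $s\mapsto\SG_sf(x)$ is
Lipschitz, its derivative is $\SG_sg(x)$ almost everywhere, and
$\SG_sf-f=\int_0^s\SG_rg\,dr$. Also,
$\SG_h\E[\tau^n\SG_\tau f]=\E[\tau^n\SG_{\tau+h}f]$ by Fubini's theorem, so
averaging \eqref{quot} gives
\begin{equation}\label{comm}
\E[\tau^n\SG_\tau f]\in\Dom(\GN),\qquad
\GN\,\E[\tau^n\SG_\tau f]=\E[\tau^n\SG_\tau g];\qquad n=0,1.
\end{equation}

\medskip\noindent\emph{The time derivative.}
By scaling, $u(t,\cdot)=\E[\SG_{\sqrt t\,Z}f]$ with $Z=|B(1)|$. For fixed $x$,
the integrand is almost surely differentiable at $t$, because $Z$ has a density,
and its difference quotients at $t$ are bounded by a constant times $Z/\sqrt t$.
The chain rule and dominated convergence give
\begin{equation}\label{time}
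2t\,\frac{\partial u}{\partial t}=\E[\tau\,\SG_\tau g].
\end{equation}

\medskip\noindent\emph{The generator.}
The density $q(s)=\sqrt{2/(\pi t)}\,e^{-s^2/2t}$ of $\tau$ satisfies
$\int_r^\infty s\,q(s)\,ds=t\,q(r)$. In particular, $\E\tau=\sqrt{2t/\pi}$. By
\eqref{comm} with $n=0$ and Fubini's theorem,
\begin{equation}\label{stein}
t\,\GN u=\int_0^\infty t\,q(r)\,\SG_rg\,dr
=\int_0^\infty s\,q(s)\int_0^s\SG_rg\,dr\,ds
=\E[\tau(\SG_\tau f-f)].
\end{equation}
The right side belongs to $\Dom(\GN)$, by \eqref{comm} with $n=1$. Applying $\GN$
to it and using \eqref{time}, we find
\[
t\,\GN^2u=\E[\tau\,\SG_\tau g]-(\E\tau)\,g
=2t\,\frac{\partial u}{\partial t}-\sqrt{\frac{2t}{\pi}}\,\GN f.
\]
Division by $2t$ yields the equation in \eqref{pde}. For the initial condition,
$\BX(0)=x$ and $|u(t,x)-f(x)|\le\|g\|_\infty\,\E\tau=\|g\|_\infty\sqrt{2t/\pi}$.

\medskip\noindent\emph{The Brownian case.}
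Let $X^x=x+W$, where $W$ is a standard Brownian motion in $\Rd$ independent of
$B$. By It\^o's formula, $C_b^2\subset\Dom(\GN)$ and $\GN=\frac12\Delta$ on
$C_b^2$. Our $f$ lies in $C_b^2$, since Taylor's formula gives
$|D_if|\le2\|f\|_\infty+\frac12\|D_{ii}f\|_\infty$. Now \eqref{rep} and
\eqref{stein} read
\[
u(t,x)=\E f(x+W(\tau)),\qquad
t\,\GN u(t,x)=\E\bigl[\tau\bigl(f(x+W(\tau))-f(x)\bigr)\bigr].
\]
Differentiating under the expectations shows that both functions lie in $C_b^2$.
Therefore $\GN u=\frac12\Delta u$ and $\GN^2u=\frac14\Delta(\Delta u)$ in the
classical sense, and \eqref{pde} becomes \eqref{bmpde}. \qed

\section*{Appendix}

The following supplement is not used above. If $X^x$ is a Brownian motion and the
second derivatives of $f\in C_b^2$ are H\"older continuous with exponent
$\alpha\in(0,1]$, then $u(t,\cdot)\in C^4(\Rd)$ for $t>0$. Thus $\Delta^2u$ in
\eqref{bmpde} may also be expanded as $\sum_{i,j}D_{iijj}u$. The estimate is the
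standard one, used in \cite[Lemma 2.1]{A}.

Let $\phi=D_{ij}f$, so that $D_{ij}u(t,\cdot)=\int_0^\infty q(s)\SG_s\phi\,ds$,
and let $N=W(1)$. Differentiating the heat kernel, and using
$\E[N_lN_m-\delta_{lm}]=0$, we get
\begin{align*}
D_l\SG_s\phi(x)&=s^{-1/2}\,\E\bigl[N_l\,\phi(x+\sqrt s\,N)\bigr],\\
D_{lm}\SG_s\phi(x)&=s^{-1}\,\E\bigl[(N_lN_m-\delta_{lm})
\bigl(\phi(x+\sqrt s\,N)-\phi(x)\bigr)\bigr].
\end{align*}
These functions are continuous in $x$ and bounded by $Cs^{-1/2}$ and
$Cs^{\alpha/2-1}$, respectively. Both bounds are integrable against $q$, so
$D_{ij}u(t,\cdot)\in C^2(\Rd)$ by dominated convergence. \qed

\end{document}
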